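\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\var}{var}
\newcommand{\LL}{\mathcal L}

\title{The Radon-Nikodym problem at the critical rate of variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We replace Walters' condition in Renault's uniqueness theorem for cocycles on
approximately proper equivalence relations by the divergence of a series. For a
normalized potential $g$ on a full shift, this gives uniqueness, convergence of
the transfer operator and the Bernoulli property when
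$\limsup\sqrt n\,\var_n\log g<2\sqrt2$. For every $c>21/5$, we construct a
normalized potential on two symbols with $\var_n\log g\le c/\sqrt n$ and several
$g$-measures. Thus the critical constant conjectured by Berger, Conache,
Johansson and \"Oberg exists, and it is larger than their proposed value $2$.
\end{abstract}

\section{Introduction}

KMS states of Cuntz algebras and eigenmeasures of Ruelle operators both lead to
the Radon-Nikodym problem, which asks for the quasi-invariant probability
measures having a prescribed cocycle $D$ as derivative. J.~Renault \cite{ren}
studied it on approximately proper (AP) equivalence relations. His main theorem
\cite[Theorem 6.1]{ren} derives unique ergodicity of $D$, that is, uniqueness of
the solution, from the condition of P.~Walters \cite{wal78}. We ask how far this
regularity assumption can be relaxed.

The question has been pursued furthest for a normalized potential $g>0$ on a
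full shift, whose shift-invariant solutions are the $g$-measures of M.~Keane
\cite{kea}. Let $v_n=\var_n\log g$ be the largest oscillation of $\log g$ on a
cylinder of length $n$. The $g$-measure is unique under H.~Berbee's condition
\cite{ber}, and also when $\sum v_n^2<\infty$, by A.~Johansson and A.~\"Oberg
\cite{jo}. With M.~Pollicott \cite{jop} (see also \cite{hul}), these authors
unified the two results, obtained uniqueness and the Bernoulli property for
$v_n=o(n^{-1/2})$, and asked about a sharp constant in $v_n\le c/\sqrt n$. The
best result we know is due to N.~Berger, D.~Conache, Johansson and \"Oberg
\cite{bcjo}: the $g$-measure is unique if $\limsup\sqrt n\,v_n<2$. In the other
direction, the first example of non-uniqueness is that of M.~Bramson and
S.~Kalikow \cite{bk}. For each $p>2$, Berger, C.~Hoffman and V.~Sidoravicius
\cite{bhs} gave one with $(v_n)\in\ell^p$. It is conjectured in \cite{bcjo} that
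there is a finite critical constant $c^*$, possibly $2$. The existence of any
example of non-uniqueness with $v_n=O(n^{-1/2})$ is left open there.

We improve both sides. Theorem \ref{main} is a criterion for unique ergodicity
on an arbitrary AP equivalence relation, and Example \ref{sharp} shows that its
divergence condition cannot be weakened. It covers the conditions of Walters and
of Bowen. It also covers normalized potentials such that
\begin{equation}\label{Q}
\sum_{m\ge1}\exp\bigl(-\theta(v_1^2+\dots+v_m^2)\bigr)=\infty
\quad\text{for some }\theta>\tfrac18 .
\end{equation}
Each of the conditions on $(v_n)$ quoted above implies \eqref{Q}, and so does
$\limsup\sqrt n\,v_n<2\sqrt2$. The conclusion is also stronger than in
\cite{bcjo}, since we obtain convergence of the transfer operator and the
Bernoulli property. Theorem \ref{nonunique} gives non-uniqueness with
$v_n\le c/\sqrt n$ for every $c>21/5$. Hence
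\[
2\sqrt2\le c^*\le 21/5 .
\]
We have not been able to determine the exact value of $c^*$.

The uniqueness proof builds on the block coupling and the renewal series of
\cite{jop}, and on the idea of \cite{bcjo} that the probability of coupling a
block need not tend to $1$. The gain in the constant comes from avoiding the
square of the Hellinger integral. The counterexample does not use the blocks and
majority rules of \cite{bk,bhs}. We construct the potential together with two
Lyapunov functions which are never finite at the same point.

Section 2 sets up the notation and Section 3 contains the general criteria.
Section 4 specializes them to expansive maps. Section 5, which can be read
independently, contains the counterexample. Section 6 draws the consequences for
transfer operators. Two estimates on couplings are proved in an appendix. The
numbering of the statements of \cite{ren} is that of the arXiv version.

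\section{AP equivalence relations and gauges}

Let $X=X_0$ be a compact metrizable space and let
$\pi_{n,n-1}:X_{n-1}\to X_n$, $n\ge1$, be surjective local homeomorphisms of
Hausdorff spaces. We write $\pi_{n,m}:X_m\to X_n$ for their compositions and
$\pi_n=\pi_{n,0}$. The associated AP equivalence relation $R$ consists of the
pairs identified by some $\pi_n$.

A continuous cocycle $D:R\to\mathbf R_+^*$ has \emph{potentials}
$g_n\in C(X,\mathbf R_+^*)$, such that $D(x,x')=g_n(x)/g_n(x')$ when
$\pi_nx=\pi_nx'$. Put $Z_n(y)=\sum_{\pi_nx=y}g_n(x)$. The normalized potentials
$\rho_n=g_n/Z_n\circ\pi_n$ factor as
\[
\rho_n=\prod_{i=1}^n\rho_{i,i-1}\circ\pi_{i-1},
\]
where $\rho_{i,i-1}\in C(X_{i-1},\mathbf R_+^*)$ has sum $1$ on each fibre of
$\pi_{i,i-1}$. Conversely, every such sequence $(\rho_{i,i-1})$ defines a cocycle
\cite[Section 3]{ren}.

We view $\rho_{i,i-1}$ as a transition probability from $X_i$ to $X_{i-1}$. For
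$y\in X_n$, let $P^y_{n,m}$ be the law on $X_m$ of the resulting chain started at
$y$, and put $E_nf(y)=P^y_{n,0}(f)$. For a real function $f$, we write
\[
\var(f)=\sup f-\inf f,\qquad
\var(f,\Delta)=\sup_{(x,x')\in\Delta}|f(x)-f(x')|.
\]
We use two facts from \cite[Proposition 3.7 and Corollary 3.12]{ren}. The set
$S_D$ of solutions of the Radon-Nikodym problem is non-empty, and consists of the
probability measures fixed by the transposes of all the operators
$Q_nf=(E_nf)\circ\pi_n$. It has a single element if and only if
$\var(E_nf)\to0$ for all $f\in C(X)$, and $Q_nf$ then converges uniformly to a
constant.

\begin{defn}\label{gauge}
A \emph{gauge} is a family of sets $\Delta^n_k\subset X_n\times X_n$, $n\ge0$,
$k\ge1$, containing the diagonal and decreasing in $k$, such that
\begin{enumerate}
\item[(i)] if $n\ge1$ and $(y,y')\in\Delta^n_k$, there is a bijection
$x\mapsto x'$ between the fibres of $\pi_{n,n-1}$ over $y$ and $y'$ with
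$(x,x')\in\Delta^{n-1}_{k+1}$;
\item[(ii)] $\var(f,\Delta^0_k)\to0$ for every $f\in C(X)$.
\end{enumerate}
\end{defn}

By iterating (i), we can identify the tree of successive preimages of $y$ with
that of $y'$. Corresponding points at depth $i$ form a pair in
$\Delta^{n-i}_{k+i}$. We say that they are \emph{matched}.

\begin{ex}\label{tower}\emph{Towers.}
A tower which is a generator in the sense of \cite[Section 5]{ren} gives a gauge:
in the notation used there, $\Delta^n_k$ is the union of the sets $U\times U$ for
$U\in\mathcal U^{n,n+k}$.
\end{ex}

\begin{ex}\label{expansive}\emph{Expansive maps.}
Let $X_n=X$ and $\pi_{n,n-1}=T$, where $T$ is positively expansive. By
\cite{red}, there are a compatible metric $d$ and constants $r_0>0$, $\lambda<1$
such that $d(x,x')\le\lambda d(Tx,Tx')$ whenever $d(x,x')\le r_0$. For $r>0$
small enough, the local inverses of $T$ show that the sets
\[
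\Delta_k=\{(x,x'):d(T^ix,T^ix')\le r\text{ for }0\le i<k\}
\]
form a gauge, independent of $n$. On a full shift $A^{\mathbf N}$, with $A$
finite, we take for $\Delta_k$ the pairs with the same first $k$ coordinates, so
that $\var(f,\Delta_k)=\var_kf$.
\end{ex}

From now on a gauge is fixed.

\begin{defn}
For $k<l$, the \emph{overlap} $\omega(k,l)$ of $D$ is the largest $p\le1$ with
the following property. For all $n$, all $b\le\min(n,l-k)$ and all
$(y,y')\in\Delta^n_k$, some coupling of $P^y_{n,n-b}$ and $P^{y'}_{n,n-b}$ gives
mass at least $p$ to $\Delta^{n-b}_{k+b}$.

We call $D$ \emph{uniformly transitive} if for every $k$ there are $b\ge1$ and
$p>0$ with the following property. For all $n\ge b$ and all $y,y'\in X_n$, some
coupling of $P^y_{n,n-b}$ and $P^{y'}_{n,n-b}$ gives mass at least $p$ to
$\Delta^{n-b}_k$.
\end{defn}

Recall that $T$ is \emph{exact} if every non-empty open set is mapped onto $X$ by
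a power of $T$. This is equivalent to the minimality of $R$
\cite[Example 6.2]{ren}.

\begin{lem}\label{transitive}
In Example \ref{expansive}, suppose that $T$ is exact and that
$a=\inf_n\min\rho_{n,n-1}>0$. Then $D$ is uniformly transitive.
\end{lem}

\begin{proof}
Choose a non-empty open set $U$ with $U\times U\subset\Delta_k$, and $b\ge1$ with
$T^bU=X$. Each $P^y_{n,n-b}$ gives mass at least $a^b$ to $U$. Take the product
coupling.
\end{proof}

\section{Beyond Walters' condition}

\begin{thm}\label{main}
Let $D$ be uniformly transitive. Assume that there are integers
$1\le k_1<k_2<\cdots$ and numbers $p_j\le\omega(k_j,k_{j+1})$ such that
\begin{equation}\label{series}
\inf_jp_j>0,\qquad \sum_{j\ge1}(k_{j+1}-k_j)\,p_1\cdots p_{j-1}=\infty .
\end{equation}
Then $D$ is uniquely ergodic.
\end{thm}

\begin{proof}
For $j\ge1$ put $b_j=k_{j+1}-k_j$, and let $p=\inf_{j\ge1}p_j$. Let $b_0,p_0$ be
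given by uniform transitivity for $k=k_1$. Fix $f\in C(X)$ with $0\le f\le1$, and
define
\[
u_0(n)=\var(E_nf),\qquad u_j(n)=\var(E_nf,\Delta^n_{k_j})\quad(j\ge1).
\]
Then $u_j(n)\le u_0(n)\le1$, and $u_0$ is non-increasing. For $j\ge0$ and
$n\ge b_j$, coupling the first $b_j$ steps gives
\[
u_j(n)\le p_ju_{j+1}(n-b_j)+(1-p_j)u_0(n-b_j).
\]
For $j\ge1$ and $n<b_j$, coupling all $n$ steps gives
\[
1-u_j(n)\ge\eta_j:=p_j\bigl(1-\var(f,\Delta^0_{k_j})\bigr).
\]
This also holds for $j=0$ with $\eta_0=0$. Note that $\liminf\eta_j\ge p$.

For $0<z<1$, let $V_j=(1-z)\sum_{n\ge0}(1-u_j(n))z^n\in[0,1]$. The two
inequalities yield
\[
V_j-V_0\ge(1-z^{b_j})(\eta_j-V_0)+p_jz^{b_j}(V_{j+1}-V_0).
\]
Iterate this from $j=0$. Since $\prod_{i<j}p_iz^{b_i}\to0$, we get
\[
V_0\ge\frac{\sum_jw_j\eta_j}{\sum_jw_j},\qquad\text{where }
w_j=\frac{1-z^{b_j}}{1-z}\prod_{i<j}p_iz^{b_i}.
\]
As $z\to1$, each $w_j$ tends to $b_jp_0\cdots p_{j-1}$. Hence $\sum w_j\to\infty$
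by \eqref{series} and Fatou's lemma, and $\liminf V_0\ge p$. On the other hand,
$V_0$ tends to $1-\lim u_0(n)$. Thus $\lim\var(E_nf)\le1-p$.

It follows that $|\mu(f)-\nu(f)|\le1-p$ for all $\mu,\nu\in S_D$ and all such
$f$. So no two elements of $S_D$ are mutually singular. Suppose that
$\sigma=\mu-\nu\ne0$ with $\mu,\nu\in S_D$. From $Q_n^*\sigma=\sigma$ we get
$|\sigma|\le Q_n^*|\sigma|$, and equality holds because the total masses agree.
After normalization, the positive and negative parts of $\sigma$ are therefore
mutually singular elements of $S_D$. This is a contradiction.
\end{proof}

\begin{cor}\label{bowen}
A uniformly transitive cocycle is uniquely ergodic in each of the following
cases.
\begin{enumerate}
\item[(i)] There are $C>0$ and $\alpha<1$ such that
$\omega(k,l)\ge C(k/l)^\alpha$ for all large $k$ and all $l>k$.
\item[(ii)] {\rm(Bowen's condition.)} There are potentials $(g_n)$ and constants
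$k_0,K$ such that $\var(\log g_n,\Delta^0_{n+k_0})\le K$ for all $n$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), choose an integer $q\ge2$ with $Cq^{-\alpha}\ge1/q$. Take $k_1$ large,
$k_{j+1}=qk_j$ and $p_j=1/q$.

For (ii), let $k\ge k_0$ and $(y,y')\in\Delta^n_k$. For matched points
$x,x'\in X$ above $y,y'$, the ratio $g_n(x')/g_n(x)$ lies in $[e^{-K},e^K]$.
Hence so does $Z_n(y')/Z_n(y)$, and $\rho_n(x')\ge e^{-2K}\rho_n(x)$. Some
coupling of $P^y_{n,0}$ and $P^{y'}_{n,0}$ therefore gives mass at least
$e^{-2K}$ to the matched pairs. Projecting it to $X_{n-b}$ shows that
$\omega(k,l)\ge e^{-2K}$, which is (i) with $\alpha=0$.
\end{proof}

\begin{rem}
Walters' condition, as defined in \cite[Definition 6.2]{ren}, implies (ii) for
the gauge of Example \ref{tower}. For non-stationary cocycles, however,
minimality cannot take the place of uniform transitivity, so that Theorem 6.1 of
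the arXiv version of \cite{ren} needs an additional hypothesis in that case.
Indeed, on $\{-1,1\}^{\mathbf N}$, let $\rho_{n,n-1}(x)$ be $1-4^{-n}$ if
$x_1=x_2$ and $4^{-n}$ otherwise. The relation is minimal, and Walters' condition
holds because $\rho_n$ depends only on $x_1,\dots,x_{n+1}$. Yet for $f(x)=x_1$ we
have $E_nf=f\prod_{i\le n}(1-2\cdot4^{-i})$, whose variation does not tend to
$0$.
\end{rem}

\begin{ex}\label{sharp}\emph{Optimality of the divergence condition.}
Let $0<p_0\le p_1\le\cdots$ be numbers less than $1$ with
$\sum p_0\cdots p_j<\infty$. We construct a uniformly transitive cocycle with
$\omega(k,k+1)\ge p_k$ which is not uniquely ergodic. It is a renewal example in
the spirit of F.~Hofbauer \cite{hof}.

On $\{-1,0,1\}^{\mathbf N}$, let $\ell=\ell(y)$ be the number of initial zeros of
$y$, and let $\sigma=\sigma(y)$ be its first non-zero coordinate. For $m\ge2$,
define a locally constant function $h_m$ as follows. If $\ell<m$, let
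\[
h_m(0y)=p_\ell,\qquad h_m(\sigma y)=(1-p_\ell)(1-\tfrac1m),\qquad
h_m((-\sigma)y)=\tfrac1m(1-p_\ell).
\]
If $\ell\ge m$, let $h_m(0y)=p_m$ and $h_m((\pm1)y)=(1-p_m)/2$. We take
$\rho_{n,n-1}=h_{m_n}$, with $m_n$ to be chosen. This cocycle is uniformly
transitive, since $h_m(0y)\ge p_0$. If $(y,y')\in\Delta_k$, then either the
symbols added to $y$ and $y'$ have the same law, or each of them is $0$ with
probability at least $p_k$. Hence $\omega(k,k+1)\ge p_k$.

Consider the chain which moves from $y$ to $0y$ with probability $p_\ell$, and to
$\sigma y$ otherwise. As the series converges, it has stationary renewal measures
$\nu^\pm$, carried by $\{0,\pm1\}^{\mathbf N}$. For $f(x)=x_1$, they satisfy
$\nu^\pm(f)=\pm a$ with $a>0$. Starting from $\nu^\pm$, a step of this chain and
a step of $h_m$ can be made to agree except with probability
$\epsilon_m=1/m+\nu^+(\ell\ge m)$, which tends to $0$. Choose the $m_n$ so that
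$\sum\epsilon_{m_n}\le a/4$. Then $|\nu^\pm(E_nf)\mp a|\le a/2$, and
$\var(E_nf)\ge a$ for all $n$.

For $p_k=(\frac{k+1}{k+2})^\alpha$ with $\alpha>1$, composing the couplings gives
$\omega(k,l)\ge(k/l)^\alpha$. Thus Corollary \ref{bowen}\,(i) fails for every
$\alpha>1$.
\end{ex}

We now estimate the overlap in terms of
\[
v_k=\sup_{n\ge0}\var(\log\rho_{n+1,n},\Delta^n_k),
\]
which we assume to be finite.

\begin{lem}\label{blocks}
If $(v_k)$ satisfies \eqref{Q}, there are $k_j$ and
$p_j\le\omega(k_j,k_{j+1})$ satisfying \eqref{series}. They can be chosen with
$p_j\le1/2$ and $k_{j+1}-k_j\to\infty$.
\end{lem}

\begin{proof}
The sequence $(v_k)$ is non-increasing, so \eqref{Q} forces $v_k\to0$. Put
$\Sigma(k,l)=\sum_{k<i\le l}v_i^2$. Apply Lemma \ref{tilt} to the matched trees
of preimages of a pair in $\Delta^n_k$. When $v_k\le1$, it gives
\begin{equation}\label{omega}
\omega(k,l)\ge\exp\Bigl(-\bigl(\tfrac18+v_k\bigr)\Sigma(k,l)
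-\sqrt{\Sigma(k,l)}\Bigr).
\end{equation}
If $\sum v_i^2<\infty$, there is $0<p\le1/2$ such that $\omega(k,l)\ge p$ for all
large $k$ and all $l>k$. We take $p_j=p$ and $k_{j+1}-k_j\ge p^{-j}$.

Otherwise, let $\gamma=(\theta-1/8)/2$ and $K=\max(8,\gamma^{-2})$. Choose $k_1$
with $v_{k_1}\le\min(1,\gamma)$, and let $k_{j+1}$ be the least integer such that
$\Sigma_j:=\Sigma(k_j,k_{j+1})\ge K$. Then $\Sigma_j\le K+1$ and
$k_{j+1}-k_j\to\infty$. Put $p_j=e^{-\theta\Sigma_j}\le1/2$. Since
$\sqrt{\Sigma_j}\le\gamma\Sigma_j$, \eqref{omega} gives
$p_j\le\omega(k_j,k_{j+1})$. Finally,
\[
(k_{j+1}-k_j)\,p_1\cdots p_{j-1}\ge\sum_{k_j<m\le k_{j+1}}
e^{-\theta\Sigma(k_1,m)},
\]
and the sum over $j$ diverges by \eqref{Q}.
\end{proof}

\begin{thm}\label{quadratic}
A uniformly transitive cocycle satisfying \eqref{Q} is uniquely ergodic. This
applies in particular when $\limsup\sqrt k\,v_k<2\sqrt2$.
\end{thm}

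\begin{proof}
The first assertion follows from Lemma \ref{blocks} and Theorem \ref{main}. If
$v_k\le c/\sqrt k$ for large $k$, with $0<c<2\sqrt2$, take $\theta=c^{-2}$. The
$m$-th term of \eqref{Q} is then at least a constant multiple of $1/m$.
\end{proof}

\section{Stationary cocycles}

Let $T:X\to X$ be an expansive and exact local homeomorphism, with the gauge of
Example \ref{expansive}. A function $g\in C(X,\mathbf R_+^*)$ defines a cocycle
$D_g$, with potentials $g_n=\prod_{i<n}g\circ T^i$. It also defines the transfer
operator $\LL_gf(y)=\sum_{Tx=y}g(x)f(x)$.

We call $g$ \emph{normalized} if $\LL_g1=1$. In that case $\rho_{n,n-1}=g$,
$E_n=\LL_g^n$ and $v_k=\var(\log g,\Delta_k)$. A \emph{$g$-measure} is then a
probability measure fixed by $\LL_g^*$. There is always one, and every
$g$-measure is $T$-invariant and belongs to $S_{D_g}$.

\begin{cor}\label{stationary}
The cocycle $D_g$ is uniquely ergodic if
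\begin{enumerate}
\item[(i)] $(g_n)$ satisfies Bowen's condition, or
\item[(ii)] $g$ is normalized and satisfies \eqref{Q}.
\end{enumerate}
\end{cor}

\begin{proof}
Case (ii) follows from Lemma \ref{transitive} and Theorem \ref{quadratic}.

In case (i), we have $\var(\log Z_n,\Delta_{k_0})\le K$. Cover $X$ by finitely
many non-empty open sets $U$ with $U\times U\subset\Delta_{k_0}$, and choose $b$
such that $T^bU=X$ for all of them. Since $Z_{n+b}=\LL_g^bZ_n$,
\[
e^{-K}(\min g_b)(\max Z_n)\le Z_{n+b}\le(\max Z_b)(\max Z_n).
\]
Thus $\max Z_n/\min Z_n$ is bounded. As $Z_n\le(\max Z_1)(\max Z_{n-1})$, the
functions $\rho_{n,n-1}=gZ_{n-1}/Z_n\circ T$ have a common positive lower bound.
Lemma \ref{transitive} and Corollary \ref{bowen} now apply.
\end{proof}

Case (i) is known \cite{wal01,kr}. After passing to a power of $T$, it contains
\cite[Corollary 6.2]{ren}, the stationary form of Renault's theorem. In case
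(ii), we can also prove the Bernoulli property, which the method of \cite{bcjo}
does not give (see Remark 3 there).

\begin{prop}\label{bernoulli}
Let $g$ be a normalized potential on a full shift $A^{\mathbf N}$ satisfying
\eqref{Q}, and let $\mu$ be its $g$-measure. Then the natural extension of
$(T,\mu)$ is isomorphic to a Bernoulli shift.
\end{prop}

\begin{proof}
Let $P_x^n$ be the law on $A^n$ of the first $n$ symbols added to $x$ by the
chain, in their order of appearance. For two laws on $A^n$, let $W$ be the least
expected number of differing coordinates in a coupling. The sequence
$w_n=\sup_{x,y}W(P_x^n,P_y^n)$ is subadditive, so $w_n/n$ tends to
$w=\inf w_n/n$. If $w=0$, the process is very weak Bernoulli, and hence Bernoulli
by Ornstein's theorem \cite{orn}. We therefore show that $w=0$.

Take $k_j,p_j$ from Lemma \ref{blocks}. Put $k_0=0$,
$p_0=\min(\frac12,(\min g)^{k_1})$ and $b_j=k_{j+1}-k_j$. If $x$ and $y$ agree in
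their first $k_j$ coordinates, there are probability measures
$\gamma,\alpha,\beta$ such that
\[
P_x^{b_j}=p_j\gamma+(1-p_j)\alpha,\qquad P_y^{b_j}=p_j\gamma+(1-p_j)\beta .
\]
Since $p_j\le1/2$, we have $\alpha\le2P_x^{b_j}$ and $\beta\le2P_y^{b_j}$. For
every $m$, Lemma \ref{hamming} gives
$W(\alpha,\beta)\le b_jw_m/m+2\sqrt{b_jm}+m$. As $b_j\to\infty$, it follows that
$W(\alpha,\beta)\le b_j(w+\epsilon_j)$, where $\epsilon_j\to0$ does not depend on
$x,y$.

Fix $J$, and couple two chains in cycles, each starting at stage $0$. At stage
$j$, with probability $p_j$, add to both points the same word drawn from $\gamma$
and pass to stage $j+1$. Otherwise, add words drawn from an optimal coupling of
$\alpha$ and $\beta$, and end the cycle. The cycle also ends when stage $J$ is
reached.

With $q_j=p_0\cdots p_{j-1}$, the lengths of the cycles are independent,
identically distributed and bounded, with mean $\sum_{j<J}q_jb_j$. Given the
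past, the expected number of disagreements in a cycle is at most
$\sum_{j<J}q_j(1-p_j)b_j(w+\epsilon_j)$. The elementary renewal theorem gives
\[
w\le\frac{\sum_{j<J}q_jb_j(1-p_j)(w+\epsilon_j)}{\sum_{j<J}q_jb_j}.
\]
Let $J\to\infty$. By \eqref{series}, $w\le(1-\inf p_j)w$, so $w=0$.
\end{proof}

\section{A cocycle with several solutions}

In this section $X=\{-1,1\}^{\mathbf N}$. We write $\xi x$ for the sequence $x$
preceded by the symbol $\xi$. The potential will have the form
\[
g(\xi x)=\tfrac12\bigl(1+\xi\,m(x)\bigr),
\]
so that $m(x)$ is the mean of the symbol added to $x$. We obtain $m(x)$ as the
common point of nested intervals $[m_n^-(x),m_n^+(x)]$.

Along with these intervals we construct positive functions $f_n^\pm$ and
$s_n^\pm$. One may think of $f_n^\pm$ as the capital, in two currencies, of a
gambler of age $n$, and of $s_n^\pm$ as the total stakes of the younger gamblers.
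Bets in the currency $\pm$ are unfavourable when the mean is $m_n^\pm$, which
will bound $f_n^\pm$ under a suitable $g$-measure. The product $f_n^+f_n^-$
nevertheless tends to infinity at every point.

Fix $c>21/5$ and a large integer $N$. Put
\[
\tau=\frac1{42},\qquad\delta_n=\frac c{\sqrt n}.
\]
For $n\ge N$, the functions $f_n^\pm,s_n^\pm,m_n^\pm$ will depend only on the
first $n-N$ coordinates, and will satisfy
\begin{equation}\label{inv}
f_n^+f_n^-=n,\qquad s_n^+s_n^-=n^2,\qquad m_n^+-m_n^-=\delta_n .
\end{equation}
We associate with them the functions
\[
F_n^\pm(\xi,x)=s_n^\pm(x)\Bigl(\pm\bigl(m_n^\pm(x)-\xi\bigr)-\tau\delta_n\Bigr).
\]
Start with $f_N^\pm=\sqrt N$, $s_N^\pm=N$ and $m_N^\pm=\pm\delta_N/2$. Pass from
$n$ to $n+1$ in three steps.
\begin{enumerate}
\item[(a)] Let $s_{n+1}^\pm=s_n^\pm+\phi f_n^\pm$, where $\phi=\phi(x)$ is the
unique positive number for which $s_{n+1}^+s_{n+1}^-=(n+1)^2$.
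\item[(b)] Where $s_n^+/f_n^+\le s_n^-/f_n^-$, let $m_{n+1}^-=m_n^-$ and
$m_{n+1}^+=m_n^-+\delta_{n+1}$. Elsewhere, let $m_{n+1}^+=m_n^+$ and
$m_{n+1}^-=m_n^+-\delta_{n+1}$.
\item[(c)] Let $q^\pm=f_n^\pm(x)+F_{n+1}^\pm(\xi,x)-F_n^\pm(\xi,x)$, and put
\[
f_{n+1}^\pm(\xi x)=q^\pm\sqrt{\frac{n+1}{q^+q^-}}.
\]
\end{enumerate}
These steps preserve \eqref{inv} and the stated dependence on coordinates,
provided that $q^\pm>0$. This is guaranteed by the next lemma.

\begin{lem}\label{step}
Define $\epsilon>0$ by $5c/21=1+3\epsilon$. If $N$ is large enough, then for all
$n\ge N$, $x$ and $\xi$, we have $q^\pm>0$ and
$q^+q^-\ge(n+1)(1+\epsilon/n)^2$. Consequently
\begin{equation}\label{drift}
\Bigl(1+\frac\epsilon n\Bigr)f_{n+1}^\pm(\xi x)
\le f_n^\pm(x)+F_{n+1}^\pm(\xi,x)-F_n^\pm(\xi,x).
\end{equation}
\end{lem}

\begin{proof}
We assume the functions defined up to the index $n$, fix $x$ and $\xi$, and omit
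them from the notation. The symbol $o(1)$ denotes a quantity bounded in absolute
value by a number which depends only on $c$ and $N$, and which tends to $0$ as
$N\to\infty$.

Exchanging the two currencies and replacing $(m^\pm,\xi)$ by $(-m^\mp,-\xi)$
turns the second case of (b) into the first. We may therefore assume the first.
By \eqref{inv}, there is $t\in(0,1]$ with
\[
s_n^+/f_n^+=t\sqrt n,\qquad s_n^-/f_n^-=\sqrt n/t.
\]
Put $\kappa=2t/(1+t^2)\in(0,1]$ and $\psi=\phi\sqrt n$. The equation in (a) reads
\[
2\psi/\kappa+\psi^2/n=2+1/n.
\]
It gives $\psi\le1$, and then $\kappa\le\psi\le\kappa(1+\frac1{2n})$.

Let $\bar m$ be the midpoint of $[m_{n+1}^-,m_{n+1}^+]$, and put
$u=\phi(\xi-\bar m)$. The intervals are nested, so $|\bar m|\le\delta_N/2$. Hence
$u=o(1)$ and $nu^2=\kappa^2+o(1)$. From (a) and (b),
\begin{align*}
F_{n+1}^+-F_n^+&=\phi f_n^+(m_{n+1}^+-\xi-\tau\delta_{n+1})
-(1-\tau)s_n^+(\delta_n-\delta_{n+1}),\\
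F_{n+1}^--F_n^-&=\phi f_n^-(\xi-m_{n+1}^--\tau\delta_{n+1})
+\tau s_n^-(\delta_n-\delta_{n+1}).
\end{align*}
Therefore $q^+/f_n^+=1-u+\alpha/n$ and $q^-/f_n^-=1+u+\beta/n$, where
\begin{align*}
\alpha&=(\tfrac12-\tau)\,n\phi\,\delta_{n+1}
-(1-\tau)\,t\,n^{3/2}(\delta_n-\delta_{n+1}),\\
\beta&=(\tfrac12-\tau)\,n\phi\,\delta_{n+1}
+\tau\,t^{-1}n^{3/2}(\delta_n-\delta_{n+1}).
\end{align*}
We have $n\phi\,\delta_{n+1}=c\kappa(1+o(1))$ and
$n^{3/2}(\delta_n-\delta_{n+1})=\frac c2(1+o(1))$. Thus $\alpha=\alpha_0+o(1)$
and $\beta=\beta_0(1+o(1))$, with
\[
\alpha_0=c\Bigl((\tfrac12-\tau)\kappa-\frac{(1-\tau)t}2\Bigr),\qquad
\beta_0=c\Bigl((\tfrac12-\tau)\kappa+\frac\tau{2t}\Bigr).
\]
Here $|\alpha_0|\le c$, while $\beta_0$ is positive and may be large. In
particular, $q^\pm>0$ for $N$ large. Since $f_n^+f_n^-=n$,
\begin{equation}\label{product}
\begin{aligned}
q^+q^--n&=-nu^2+\alpha(1+u)+\beta(1-u+\alpha/n)\\
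&=(\alpha_0+\beta_0)(1+o(1))-\kappa^2+o(1).
\end{aligned}
\end{equation}

It remains to bound $\alpha_0+\beta_0$ from below. Using $t+1/t=2/\kappa$ and
$\tau=1/42$, we find
\[
\alpha_0+\beta_0=\frac{5c}{21}\,H,\qquad
H=4\kappa+\frac1{10\kappa}-\frac{21}{10}\,t .
\]
As $t\le\kappa$, we have $t=\kappa(1+t^2)/2\le\kappa(1+\kappa^2)/2$. Hence
\begin{align*}
20\kappa\,(H-1-\kappa^2)&\ge2-20\kappa+59\kappa^2-20\kappa^3-21\kappa^4\\
&=(1-\kappa)(2-18\kappa+41\kappa^2+21\kappa^3).
\end{align*}
This is non-negative, because $18^2<4\cdot2\cdot41$. So
$\alpha_0+\beta_0\ge(1+3\epsilon)(1+\kappa^2)$, and \eqref{product} gives
\[
q^+q^-\ge n+1+3\epsilon+o(1).
\]
For $N$ large, this exceeds $(n+1)(1+\epsilon/n)^2=n+1+2\epsilon+o(1)$. The
inequality \eqref{drift} now follows from (c).
\end{proof}

\begin{thm}\label{nonunique}
For every $c'>21/5$, there is a continuous normalized potential $g>0$ on
$\{-1,1\}^{\mathbf N}$ such that
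\[
\var_n\log g\le\frac{c'}{\sqrt n}\qquad\text{for all }n\ge1,
\]
and which has two mutually singular $g$-measures. In particular, $D_g$ is not
uniquely ergodic.
\end{thm}

\begin{proof}
Carry out the construction with $21/5<c<c'$. Take $N$ so large that Lemma
\ref{step} holds, $\delta_N\le1$ and $c\le c'(1-\delta_N/2)$. Let $m$ be the
common uniform limit of $m_n^+$ and $m_n^-$, and put
$g(\xi x)=(1+\xi m(x))/2$. We have $|m|\le\delta_N/2$.

If $\xi x$ and $\xi y$ agree in their first $n$ coordinates, then $m(x)$ and
$m(y)$ lie in the same interval of length $\delta_{N+n-1}\le\delta_n$. Thus
\[
|\log g(\xi x)-\log g(\xi y)|\le\frac{\delta_n}{1-\delta_N/2}
\le\frac{c'}{\sqrt n}.
\]

For $M>N$, consider the locally constant normalized potentials
$h_M^\pm(\xi x)=(1+\xi m_M^\pm(x))/2$, and let $\mu_M^\pm$ be an
$h_M^\pm$-measure. Choose $x$ with law $\mu_M^\pm$, and then $\xi$ with
probability $h_M^\pm(\xi x)$. Then $\xi x$ also has law $\mu_M^\pm$, and the
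conditional mean of $\xi$ is $m_M^\pm(x)$. Hence $F_M^\pm(\xi,x)$ has negative
expectation. Moreover, $|F_N^\pm|\le2N$. Take expectations in \eqref{drift} and
sum over $N\le n<M$. The sums telescope and leave
\[
\mu_M^\pm(f_M^\pm)+\epsilon\sum_{n=N}^{M-1}\frac{\mu_M^\pm(f_{n+1}^\pm)}n
\le\sqrt N+2N\le3N .
\]

Let $\mu^\pm$ be a weak limit point of $(\mu_M^\pm)$. It is a $g$-measure,
because $h_M^\pm\to g$ uniformly. The functions $f_n^\pm$ are positive and
continuous, so we may pass to the limit in every partial sum. This gives
\[
\mu^\pm(V^\pm)\le\frac{3N}\epsilon,\qquad\text{where }
V^\pm=\sum_{n\ge N}\frac{f_{n+1}^\pm}n .
\]
By \eqref{inv}, $f_n^++f_n^-\ge2\sqrt n$, so $V^++V^-=\infty$ everywhere. The
measures $\mu^+$ and $\mu^-$ are therefore carried by the disjoint sets
$\{V^+<\infty\}$ and $\{V^-<\infty\}$.
\end{proof}

\section{Consequences for transfer operators}

\begin{cor}\label{transfer}
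Let $T$ be an expansive and exact local homeomorphism of a compact metric space,
and let $g$ be a normalized potential satisfying \eqref{Q}. Then there is a
unique $g$-measure $\mu$, and $\LL_g^nf$ converges uniformly to $\mu(f)$ for
every $f\in C(X)$.
\end{cor}

\begin{proof}
By Corollary \ref{stationary}, $\var(\LL_g^nf)\to0$. Every $g$-measure $\mu$
satisfies $\mu(\LL_g^nf)=\mu(f)$, so $\|\LL_g^nf-\mu(f)\|\le\var(\LL_g^nf)$.
\end{proof}

Uniqueness of the $g$-measure alone does not imply this convergence
\cite[Theorem 2]{bcjo}.

\begin{cor}\label{critical}
Let $c^*$ be the supremum of the numbers $c$ such that every continuous
normalized potential $g>0$ on a full shift over a finite alphabet, with
$\var_n\log g\le c/\sqrt n$ for large $n$, has a unique $g$-measure. Then
\[
2\sqrt2\le c^*\le21/5 .
\]
The same bounds hold if one also requires the convergence of $\LL_g^nf$ to a
constant, or the Bernoulli property.
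\end{cor}

\begin{proof}
The lower bound follows from Theorem \ref{quadratic}, Corollary \ref{transfer}
and Proposition \ref{bernoulli}. The upper bound is Theorem \ref{nonunique}.
\end{proof}

\begin{rem}
By \cite[Proposition 7.1]{ren} and \cite[Section II.5]{ren80}, each $g$-measure
on two symbols gives a KMS state at inverse temperature $1$ for the automorphism
group of the Cuntz algebra $\mathcal O_2$ defined by $-\log g$. For the potential
of Theorem \ref{nonunique}, there are thus at least two such states.
\end{rem}

\begin{rem}
We do not know whether the constant $1/8$ in \eqref{Q} is optimal. Theorem
\ref{nonunique} shows that it cannot be replaced by a number less than $25/441$.
Changing $\tau$ will not bring our construction below $c=4$, since at $t=1$ the
proof of Lemma \ref{step} requires $c(\frac12-\tau)>2$.
\end{rem}

\appendix
\section{Two estimates on couplings}

The bound on $h$ in the first proof appears in \cite{bcjo}. It is combined there
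with the fact that the overlap is at least half the square of the Hellinger
integral. We instead change measure to the geometric mean of the two laws, a
classical device in hypothesis testing \cite{sgb}.

\begin{lem}\label{tilt}
Let $P,P'$ be the laws of two random paths of length $b$, going down from the
root of a finite tree. Suppose that their transition probabilities are positive,
and that at the $i$-th step their logarithms differ by at most $r_i\le r\le1$.
Put $\Sigma=\sum r_i^2$. Then some coupling makes the two paths equal with
probability at least
\[
\exp\bigl(-(\tfrac18+r)\Sigma-\sqrt\Sigma\bigr).
\]
\end{lem}

\begin{proof}
Consider a vertex from which the $i$-th step is taken, with transition
probabilities $a(e),a'(e)$. Put
\[
\lambda(e)=\log\frac{a(e)}{a'(e)},\qquad h=\sum_e\sqrt{a(e)a'(e)},\qquad
\gamma(e)=\frac{\sqrt{a(e)a'(e)}}h .
\]
Then $a=h\gamma e^{\lambda/2}$ and $a'=h\gamma e^{-\lambda/2}$. Both have sum
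$1$, so
\[
h\sum_e\gamma\cosh(\lambda/2)=1,\qquad\sum_e\gamma\sinh(\lambda/2)=0 .
\]
The first identity gives $h\ge1/\cosh(r_i/2)\ge e^{-r_i^2/8}$.

Let $\Gamma$ be the law of the path with transition probabilities $\gamma$. Let
$h_i,\lambda_i$ be the values met along the path, and put $L=\sum\lambda_i$. By
the second identity, the variables $2\sinh(\lambda_i/2)$ are martingale
differences under $\Gamma$. They are bounded by $2r_i$, and differ from
$\lambda_i$ by at most $r_i^3$. Hence $\Gamma(|L|)\le2\sqrt\Sigma+r\Sigma$.

On each path, $\min(P,P')=\Gamma\,h_1\cdots h_b\,e^{-|L|/2}$. By Jensen's
inequality,
\[
\sum\min(P,P')\ge\exp\bigl(-\tfrac18\Sigma-\tfrac12\Gamma(|L|)\bigr).
\]
The left side is the probability of agreement in a maximal coupling.
\end{proof}

The second lemma uses the entropy argument of K.~Marton \cite{mar}. The distance
$W$ is that of Proposition \ref{bernoulli}.

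\begin{lem}\label{hamming}
Let $P,P'$ be strictly positive laws on $A^n$. Cut the coordinates into
$r=\lfloor n/m\rfloor$ consecutive blocks of length $m$ and a remainder. Suppose
that the conditional laws of each block under $P$ and $P'$, given any two values
of the preceding blocks, are at $W$-distance at most $d$. If $\alpha\le2P$ and
$\beta\le2P'$ are probability measures, then
\[
W(\alpha,\beta)\le nd/m+2\sqrt{nm}+m .
\]
\end{lem}

\begin{proof}
Let $e_i$ be the $\alpha$-mean of the total variation distance between the
conditional laws of the $i$-th block under $\alpha$ and under $P$. The relative
entropy of $\alpha$ with respect to $P$ is at most $\log2$. The chain rule and
Pinsker's inequality give $\sum e_i^2\le1$, so $\sum e_i\le\sqrt r$. Define
$e_i'$ in the same way from $\beta$ and $P'$.

Couple $\alpha$ and $\beta$ one block at a time, optimally given the preceding
blocks. By the triangle inequality, the $i$-th block costs at most
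$d+m(e_i+e_i')$ on average. The remainder costs at most $m$. The total is at most
$rd+2m\sqrt r+m$.
\end{proof}

\end{document}
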